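\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Sums and products of polynomials of bounded degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_d$ be the set of non-zero polynomials in countably many variables which have non-negative integer coefficients, no constant term, and degree at most $d$ in each variable. Alweiss conjectured that the pattern $\{x,y,x+y,xy\}$ is not partition regular over $P_d$ for any finite $d$. We prove this in a stronger form: $P_d$ has a colouring with $2d$ colours in which $x+y$ and $xy$ never receive the same colour. In particular, Moreira's theorem on $\{x,x+y,xy\}$ also fails in bounded degree.

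Our colouring depends only on which monomials occur in a polynomial, and among such colourings its size is optimal up to a factor of four. For the full four-term pattern we give a second colouring, which has $O(\log d)$ colours and works over every integral domain.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historic background}

The study of patterns which mix addition and multiplication has been driven by the following problem of Hindman (see \cite{Hin}).

\begin{question}\label{Q Hindman}
If $\NN$ is coloured with finitely many colours, must some set of the form $\{x,y,x+y,xy\}$ be monochromatic?
\end{question}

Bergelson and Moreira \cite{BM} found the smaller pattern $\{x,x+y,xy\}$ in finite colourings of countably infinite fields, and Moreira \cite{Mor} then did the same for the natural numbers.

\begin{theorem}[Moreira]\label{Moreira}
Every finite colouring of $\NN$ has a colour class containing a set of the form $\{x,x+y,xy\}$.
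\end{theorem}

The four-term pattern was obtained in large prime fields by Green and Sanders \cite{GS}, and in $\QQ$ by Bowen and Sabok \cite{BS}. Alweiss \cite{AlQ} extended the latter result to sums and products of any finite number of rationals. A recent preprint \cite{OAI} answers Question \ref{Q Hindman} affirmatively, again for any finite number of generators.

Several arguments in this area use nothing about $\NN$ beyond the semiring axioms. Alweiss \cite{AlP} proposed to measure what such arguments can achieve by colouring formal polynomials instead of numbers.

\begin{definition}
Let $P_\infty$ be the set of non-zero polynomials in the variables $z_1,z_2,\dots$ with non-negative integer coefficients and zero constant term. For $d\in\NN$, let $P_d\subset P_\infty$ consist of the polynomials of degree at most $d$ in each variable. A pattern in $x,y$ is partition regular over $P_d$ if, for every finite colouring of $P_d$, there are $x,y\in P_d$ for which all terms of the pattern lie in $P_d$ and have the same colour.
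\end{definition}

Substituting values for the variables shows that a pattern which is partition regular over some $P_d$ is partition regular over every commutative semiring. Results about $\NN$ do not transfer in the other direction. Note also that neither the number of variables nor the total degree is bounded in $P_d$. For instance, $\{x,y,xy\}$ is already partition regular over $P_1$.

Alweiss \cite{AlP} showed that $\{x,y,x+y,xy\}$ cannot be avoided by a $2$-colouring of $P_\infty$. He also noted that Bowen's proof \cite{Bow} of the two-colour case of Question \ref{Q Hindman} can be carried out inside $P_5$. He predicted that no fixed degree could handle all numbers of colours; see \cite[Conjecture 4.1]{AlP} and \cite[Section 6]{AlQ}.

\begin{conjecture}[Alweiss]\label{Alweiss conjecture}
For every $d\in\NN$, the pattern $\{x,y,x+y,xy\}$ is not partition regular over $P_d$.
\end{conjecture}

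The case $d=1$ is settled in \cite{AlP} by colouring a polynomial according to whether it is reducible. To our knowledge, no case with $d\geq2$ was known.

\subsection{Main results}

Our first result confirms Conjecture \ref{Alweiss conjecture}, and shows that the terms $x$ and $y$ are not needed for the obstruction.

\begin{theorem}\label{main}
For every $d\in\NN$ there is a colouring of $P_d$ with $2d$ colours such that $x+y$ and $xy$ have different colours whenever $x,y,xy\in P_d$.
\end{theorem}

Thus not even Theorem \ref{Moreira} holds in bounded degree. In fact we can say exactly which parts of Hindman's pattern survive.

\begin{corollary}\label{classification}
Let $d\in\NN$. A non-empty subset of the pattern $\{x,y,x+y,xy\}$ is partition regular over $P_d$ if and only if it omits at least one of $x+y$ and $xy$.
\end{corollary}

Theorem \ref{main} comes from a single function on $P_\infty$ which is strictly larger on a product than on the corresponding sum. The \emph{support} of a polynomial is the set of exponent vectors of its monomials.

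\begin{theorem}\label{rank theorem}
There is a function $\rho:P_\infty\to\NN$, depending only on the support, such that $\rho(P_d)\subset\{1,\dots,2d\}$ for every $d\in\NN$ and
\[
\rho(x_1+\dots+x_k)<\rho(x_1\cdots x_k)
\]
for all $k\geq2$ and all $x_1,\dots,x_k\in P_\infty$.
\end{theorem}

The obvious candidates for $\rho$ do not work. The total degree is unbounded on $P_d$. The largest degree in a single variable is bounded, but it is often the same for $x+y$ and $xy$, as for $x=z_1^5z_2$ and $y=z_2$. We look instead at the largest $e$ for which the polynomial vanishes once all variables of degree at least $e$ are set to zero. If $x+y$ and $xy$ have the same value of $e$, then $x$ and $y$ must each have variables of their own, and a reducibility test separates the sum from the product. This last step extends Alweiss's observation about $P_1$.

For the four-term pattern, far fewer colours suffice, and the coefficients can be arbitrary.

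\begin{theorem}\label{log theorem}
Let $R$ be an integral domain and $d\in\NN$. The non-constant polynomials in $R[z_1,z_2,\dots]$ of degree at most $d$ in each variable can be coloured with $2\lfloor\log_{5/4}d\rfloor+2$ colours so that no colour class contains a set of the form $\{x,y,x+y,xy\}$.
\end{theorem}

This gives a second proof of Conjecture \ref{Alweiss conjecture}. It also shows that if every $r$-colouring of $P_d$ contains Hindman's pattern, then $d\geq(5/4)^{r/2-1}$. We do not decide whether, for each $r$, such a $d$ exists.

In the opposite direction, we bound from below the number of colours needed in Theorem \ref{main}.

\begin{theorem}\label{lower bounds}
Let $d\in\NN$, and consider a colouring of $P_d$ in which $x+y$ and $xy$ have different colours whenever $x,y,xy\in P_d$.
\begin{enumerate}
\item[(i)] If the colour of a polynomial depends only on its support, then at least $\lfloor d/2\rfloor+1$ colours are used.
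\item[(ii)] In any case, at least $\lfloor\log_2(d+2)\rfloor$ colours are used.
\end{enumerate}
\end{theorem}

Part (ii) is Moreira's argument from \cite{Mor}, with the degrees recorded. Its proof is the only place where we use a deep theorem. Theorems \ref{main}, \ref{rank theorem} and \ref{log theorem} are proved from scratch.

\section{Preliminaries and some useful results}

\subsection{Supports and degrees}

Let $E$ be the set of finitely supported sequences $\alpha=(\alpha_i)_{i\in\NN}$ of non-negative integers. We call a finite non-empty subset of $E\setminus\{0\}$ a \emph{shape}. The shapes are exactly the supports of the elements of $P_\infty$. Since non-negative coefficients cannot cancel, for $x,y\in P_\infty$ we have
\begin{equation}\label{supports}
\supp(x+y)=\supp x\cup\supp y,\qquad \supp(xy)=\supp x+\supp y,
\end{equation}
where $A+B=\{\alpha+\beta:\alpha\in A,\ \beta\in B\}$.

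For a shape $A$ we put $\deg_iA=\max_{\alpha\in A}\alpha_i$. For shapes $A_1,\dots,A_k$ this gives
\begin{equation}\label{degrees}
\deg_i(A_1\cup\dots\cup A_k)=\max_{j}\deg_iA_j,\qquad
\deg_i(A_1+\dots+A_k)=\sum_{j}\deg_iA_j.
\end{equation}
Given $U\subset\NN$, we say that $\alpha\in E$ \emph{meets} $U$ if $\alpha_i>0$ for some $i\in U$, and that $\alpha$ \emph{avoids} $U$ otherwise. We say that $U$ \emph{covers} $A$ if every element of $A$ meets $U$.

Now let $R$ be an integral domain and let $F\in R[z_1,z_2,\dots]$ be non-zero. We write $\deg_iF$ for the degree of $F$ in $z_i$, and $\deg_{i,j}F$ for its total degree in two distinct variables $z_i,z_j$. Both are additive on products, and the degree of a non-zero sum is at most the larger of the two degrees. Moreover,
\begin{equation}\label{two variables}
\max(\deg_iF,\deg_jF)\leq\deg_{i,j}F\leq\deg_iF+\deg_jF.
\end{equation}
Finally, we set $m(F)=\max_i\deg_iF$.

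\subsection{Multiple recurrence}

We write $d^*$ for upper Banach density in $\ZZ^D$. It is subadditive, so any finite partition of a set of positive density has a cell of positive density. In Section \ref{section lower} we use the multidimensional Szemer\'edi theorem \cite{FK} in the following standard form.

\begin{theorem}[Furstenberg--Katznelson]\label{FK theorem}
Let $A\subset\ZZ^D$ satisfy $d^*(A)>0$ and let $w_1,\dots,w_n\in\ZZ^D$. Then there is $\lambda\in\NN$ such that
\[
d^*\big(A\cap(A-\lambda w_1)\cap\dots\cap(A-\lambda w_n)\big)>0.
\]
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{rank theorem}}

We define $\rho$ on shapes, in three steps.

\begin{definition}
The level $\ell(A)$ of a shape $A$ is the largest $e\in\NN$ such that the set $\{i:\deg_iA\geq e\}$ covers $A$.
\end{definition}

The value $e=1$ qualifies because $0\notin A$, and no $e>\max_i\deg_iA$ qualifies because $A$ is non-empty. Hence
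\begin{equation}\label{level range}
1\leq\ell(A)\leq\max_i\deg_iA.
\end{equation}
Next we put
\[
V(A)=\{i:\deg_iA=\ell(A)\},\qquad W(A)=\{i:\deg_iA>\ell(A)\},
\]
and we define the \emph{core} of $A$ to be
\[
A^*=\{\alpha\in A:\alpha\text{ avoids }W(A)\}.
\]
In terms of polynomials, the core is what remains when the variables indexed by $W(A)$ are set to zero.

\begin{lemma}\label{core}
For every shape $A$, the core $A^*$ is non-empty and is covered by $V(A)$.
\end{lemma}

\begin{proof}
By the maximality of $\ell(A)$, the set $W(A)$ does not cover $A$, so $A^*\neq\emptyset$. Every element of $A$ meets $V(A)\cup W(A)$, so every element of $A^*$ meets $V(A)$.
\end{proof}

\begin{definition}
A shape $A$ is split if $A^*=G+H$ for some shapes $G$ and $H$ which are both covered by $V(A)$. We set
\[
\rho(A)=\begin{cases}2\ell(A)&\text{if $A$ is split,}\\ 2\ell(A)-1&\text{otherwise.}\end{cases}
\]
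\end{definition}

The next proposition is the heart of the paper.

\begin{proposition}\label{key}
Let $k\geq2$ and let $A_1,\dots,A_k$ be shapes, not necessarily distinct. Put
\[
C=A_1\cup\dots\cup A_k,\qquad D=A_1+\dots+A_k.
\]
Then $\ell(C)\leq\ell(D)$. If equality holds, then $D$ is split and $C$ is not. In particular, $\rho(C)<\rho(D)$.
\end{proposition}

\begin{proof}
Let $e=\ell(C)$. The set $\{i:\deg_iC\geq e\}$ covers $A_1$, and therefore it covers $D$. By \eqref{degrees} we have $\deg_iC\leq\deg_iD$ for all $i$, so $\{i:\deg_iD\geq e\}$ also covers $D$. Thus $\ell(D)\geq e$.

From now on suppose that $\ell(D)=e$. Then $W(C)\subset W(D)$. For $1\leq j\leq k$, let
\[
A_j'=\{\alpha\in A_j:\alpha\text{ avoids }W(D)\}.
\]
A sum of elements of $E$ avoids $W(D)$ exactly when each summand does. Hence
\begin{equation}\label{core of D}
D^*=A_1'+\dots+A_k',
\end{equation}
and every $A_j'$ is non-empty by Lemma \ref{core}. Since $W(C)\subset W(D)$, we also have $A_j'\subset C^*$.

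Consider the sets
\[
S_j=\{i:\deg_iA_j=e\text{ and }\deg_iA_l=0\text{ for all }l\neq j\}.
\]
By \eqref{degrees}, each $S_j$ is contained in $V(D)$. We claim that
\begin{equation}\label{private}
\alpha\in A_j',\quad \alpha_i>0,\quad i\in V(C)\quad\Longrightarrow\quad i\in S_j.
\end{equation}
Indeed, $i\notin W(D)$ because $\alpha$ avoids $W(D)$. So \eqref{degrees} gives
\[
\sum_{l}\deg_iA_l\leq e=\max_l\deg_iA_l.
\]
It follows that exactly one of the numbers $\deg_iA_l$ is non-zero, and that it equals $e$. As $\alpha_i>0$, it is the one with $l=j$. This proves \eqref{private}.

We now show that $D$ is split. By Lemma \ref{core}, the set $V(C)$ covers $A_j'\subset C^*$. By \eqref{private}, $S_j$ covers $A_j'$, and hence so does $V(D)$. Therefore \eqref{core of D} expresses $D^*$ as the sum of the two shapes $A_1'$ and $A_2'+\dots+A_k'$, both covered by $V(D)$.

Finally, suppose that $C$ is split, say $C^*=G+H$ with $G$ and $H$ covered by $V(C)$. Choose $\alpha\in A_1'$ and $\beta\in A_2'$. Both lie in $C^*$, so we can write
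\[
\alpha=g+h,\qquad\beta=g'+h',\qquad g,g'\in G,\quad h,h'\in H.
\]
There is $s\in V(C)$ with $g_s>0$. Then $\alpha_s>0$, so $s\in S_1$ by \eqref{private}. In the same way there is $t\in S_2$ with $h'_t>0$. Thus the element $g+h'$ of $C^*$ meets both $S_1$ and $S_2$. But $g+h'$ belongs to some $A_l$, and the elements of $A_l$ avoid $S_j$ for every $j\neq l$. This contradiction shows that $C$ is not split.

If $\ell(D)>e$, then $\rho(C)\leq2e<\rho(D)$. If $\ell(D)=e$, then $\rho(C)=2e-1$ and $\rho(D)=2e$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rank theorem} and \ref{main}]
For $x\in P_\infty$, put $\rho(x)=\rho(\supp x)$. By \eqref{level range}, $\rho$ maps $P_d$ into $\{1,\dots,2d\}$. The inequality in Theorem \ref{rank theorem} follows from \eqref{supports} and Proposition \ref{key}. The restriction of $\rho$ to $P_d$ is the colouring required in Theorem \ref{main}.
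\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
By Theorem \ref{main}, a pattern which contains both $x+y$ and $xy$ is not partition regular over $P_d$. Every other subset is contained in $\{x,y,x+y\}$ or in $\{x,y,xy\}$. The first of these is partition regular by Schur's theorem, applied to the polynomials $nz_1$ with $n\in\NN$. For the second, give a pair $i<j$ the colour of $z_{i+1}\cdots z_j\in P_1$. Ramsey's theorem provides $i<j<l$ whose three pairs have the same colour, and we take $x=z_{i+1}\cdots z_j$ and $y=z_{j+1}\cdots z_l$.
\end{proof}

\begin{remark*}
Since $\rho$ ignores coefficients, and the $x_j$ in Theorem \ref{rank theorem} may be repeated, the same colouring separates $a_1x_1+\dots+a_kx_k$ from $bx_1^{n_1}\cdots x_k^{n_k}$ whenever $k\geq2$ and all $a_j,n_j,b$ are positive integers.
\end{remark*}

\section{A logarithmic bound over integral domains}

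In this section we prove Theorem \ref{log theorem}. Coefficients may now cancel, so we can no longer argue with supports. In exchange, we may use that $x$ and $y$ have the same colour as their sum and product.

Fix an integral domain $R$. For a non-constant $F\in R[z_1,z_2,\dots]$, define its \emph{scale} by
\[
\sigma(F)=\lfloor\log_{5/4}m(F)\rfloor.
\]
Call $F$ \emph{balanced} if $F=F_1F_2$ for polynomials $F_1,F_2$ over $R$ with
\[
m(F_1)\geq(5/4)^{\sigma(F)}\quad\text{and}\quad m(F_2)\geq(5/4)^{\sigma(F)}.
\]

\begin{proposition}\label{balanced}
Suppose that $x$, $y$, $x+y$ and $xy$ are non-constant and have the same scale. Then $xy$ is balanced and $x+y$ is not.
\end{proposition}

\begin{proof}
Let $\sigma$ be the common scale and put $M=(5/4)^\sigma$. Each of the four polynomials $F$ satisfies $M\leq m(F)<5M/4$. In particular, the factors $x$ and $y$ show that $xy$ is balanced.

The sets
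\[
S=\{i:\deg_ix\geq M\},\qquad T=\{i:\deg_iy\geq M\}
\]
are non-empty. For every $i$ we have $\deg_ix+\deg_iy=\deg_i(xy)<5M/4$. Hence $\deg_sy<M/4$ for $s\in S$, and $\deg_tx<M/4$ for $t\in T$. So $S$ and $T$ are disjoint, and
\begin{equation}\label{large variables}
\deg_i(x+y)\geq M\iff i\in S\cup T.
\end{equation}
Moreover, if $s\in S$ and $t\in T$, then \eqref{two variables} shows that $\deg_{s,t}x$ and $\deg_{s,t}y$ are both less than $5M/4+M/4$. Therefore
\begin{equation}\label{mixed degree}
\deg_{s,t}(x+y)<3M/2\qquad(s\in S,\ t\in T).
\end{equation}

Suppose that $x+y=F_1F_2$ with $\deg_{i_1}F_1\geq M$ and $\deg_{i_2}F_2\geq M$ for some $i_1,i_2$. By \eqref{large variables}, both indices lie in $S\cup T$. Exchanging $x$ and $y$ if necessary, we may assume that $i_1\in S$. For every $t\in T$, \eqref{two variables} and \eqref{mixed degree} give
\[
M+\deg_tF_2\leq\deg_{i_1,t}F_1+\deg_{i_1,t}F_2=\deg_{i_1,t}(x+y)<3M/2.
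\]
So $\deg_tF_2<M/2$ for all $t\in T$. In particular $i_2\notin T$, and thus $i_2\in S$. The same computation, with $i_2$ in place of $i_1$ and the two factors exchanged, gives $\deg_tF_1<M/2$ for all $t\in T$. Adding the two bounds, we get $\deg_t(x+y)<M$ for $t\in T$. As $T$ is non-empty, this contradicts \eqref{large variables}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log theorem}]
Colour $F$ by its scale, together with whether it is balanced. When $1\leq m(F)\leq d$, the scale takes at most $\lfloor\log_{5/4}d\rfloor+1$ values. By Proposition \ref{balanced}, no set $\{x,y,x+y,xy\}$ is monochromatic.
\end{proof}

The same proposition restricts the solutions that can be guaranteed when the degree is unbounded.

\begin{corollary}
For every $K\geq2$ there is a colouring of $P_\infty$ with $O(\log K)$ colours in which every monochromatic set $\{x,y,x+y,xy\}$ satisfies
\[
\max(m(x),m(y))>K\min(m(x),m(y)).
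\]
\end{corollary}

\begin{proof}
Let $q$ be the least integer greater than $\log_{5/4}(2K)+1$. Colour $F$ by $\sigma(F)\bmod q$, together with whether it is balanced over $\ZZ$. Suppose that the displayed inequality fails for a monochromatic set, and put $n=\min(m(x),m(y))$. On all four polynomials, $m$ takes values in $[n,2Kn]$. Their scales therefore differ by less than $q$, and so they are equal. This contradicts Proposition \ref{balanced}.
\end{proof}

\section{Lower bounds for the number of colours}\label{section lower}

\subsection{Colourings which depend only on the support}

We construct a family of shapes, any two of which occur as the supports of a sum and of the corresponding product.

\begin{proposition}\label{clique}
For every $n\in\NN$ there are shapes $A_0,\dots,A_n$, of degree at most $2n$ in each coordinate, with the following property. For all $0\leq i<j\leq n$ there is a shape $B_{ij}\subset A_i$ such that $A_j=A_i+B_{ij}$.
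\end{proposition}

\begin{proof}
We use $2^n-1$ coordinates, labelled by the non-empty sets $I\subset\{1,\dots,n\}$, and we write $e_I$ for the corresponding unit vectors. If $\min I=l$, put
\[
\beta_I=\sum_{K\subset\{1,\dots,l-1\}}e_{I\cup K}.
\]
All entries of $\beta_I$ are $0$ or $1$. Grouping the non-empty sets $K$ according to their largest element, we obtain
\begin{equation}\label{recursion}
\beta_I=e_I+\sum_{l'=1}^{l-1}\beta_{I\cup\{l'\}}.
\end{equation}
Let $B_l=\{\beta_I:\min I=l\}$ for $1\leq l\leq n$. Let $A_0$ consist of all non-zero vectors in our coordinates with entries in $\{0,\dots,n\}$, and set
\[
A_j=A_0+B_1+\dots+B_j,\qquad B_{ij}=B_{i+1}+\dots+B_j.
\]
Then $A_j=A_i+B_{ij}$, and all degrees are at most $2n$.

It remains to check that $B_{ij}\subset A_i$. An element of $B_{ij}$ has the form $\beta_I+\gamma$, where $\min I=i+1$ and $\gamma\in B_{i+2}+\dots+B_j$ (with $\gamma=0$ if $j=i+1$). By \eqref{recursion},
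\[
\beta_I+\gamma=(e_I+\gamma)+\sum_{l=1}^{i}\beta_{I\cup\{l\}}.
\]
The vector $e_I+\gamma$ is non-zero and has entries at most $j-i\leq n$, so it lies in $A_0$. Also $\beta_{I\cup\{l\}}\in B_l$ for $1\leq l\leq i$. Hence $\beta_I+\gamma\in A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower bounds}(i)]
We may assume that $d\geq2$. Apply Proposition \ref{clique} with $n=\lfloor d/2\rfloor$. For $i<j$, choose $x,y\in P_d$ with supports $A_i$ and $B_{ij}$. By \eqref{supports}, $x+y$ has support $A_i$ and $xy$ has support $A_j$. So the $n+1$ shapes $A_0,\dots,A_n$ receive pairwise different colours.
\end{proof}

\subsection{Arbitrary colourings}

Part (ii) of Theorem \ref{lower bounds} follows by taking $r=\lfloor\log_2(d+2)\rfloor-1$ in the next statement (it is trivial when this number is zero). The proof follows Moreira \cite{Mor}, and it needs only the single variable $u=z_1$.

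\begin{proposition}\label{Moreira with degrees}
Let $r\in\NN$ and $d\geq2^{r+1}-2$. For every $r$-colouring $\chi$ of $P_d$ there are $x,y\in P_d$ such that $x$, $x+y$ and $xy$ lie in $P_d$ and have the same colour.
\end{proposition}

\begin{proof}
Put $D=2^r-1$. We identify $\ZZ^D$ with the group of polynomials $c_1u+\dots+c_Du^D$, and we let $X\subset\ZZ^D$ be the set where all $c_i$ are positive.

We construct sets $X\supset X_0\supset\dots\supset X_r$ of positive upper Banach density, monomials $p_0,\dots,p_r$ in $u$ with positive integer coefficients, and colours $\kappa_0,\dots,\kappa_r$, such that for each $j$:
\begin{enumerate}
\item[(a)] $\deg p_j=2^j-1$, and $p_i$ divides $p_j$ in $\ZZ[u]$ for $i<j$;
\item[(b)] $\chi(p_jf)=\kappa_j$ for all $f\in X_j$;
\item[(c)] $f+p_j/p_i^2\in X_i$ for all $f\in X_j$ and $i<j$.
\end{enumerate}
The polynomials in (b) have degree at most $2D\leq d$, so their colours are defined.

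Let $p_0=1$, and let $X_0$ be the intersection of $X$ with a colour class, chosen to have positive density. Suppose that the construction has reached stage $j-1$. For $i<j$, the monomial $w_i=u\,(p_{j-1}/p_i)^2$ has degree between $1$ and $D$, so it belongs to $\ZZ^D$. By Theorem \ref{FK theorem}, there is $\lambda\in\NN$ for which
\[
X'=X_{j-1}\cap\bigcap_{i<j}(X_{j-1}-\lambda w_i)
\]
has positive density. Put $p_j=\lambda u\,p_{j-1}^2$, so that (a) holds and $p_j/p_i^2=\lambda w_i$. Let $X_j$ be a subset of $X'$ of positive density on which $f\mapsto\chi(p_jf)$ is constant. Then (b) holds, and (c) holds because $X_{j-1}\subset X_i$.

Two of the $r+1$ colours $\kappa_0,\dots,\kappa_r$ coincide, say $\kappa_i=\kappa_j$ with $i<j$. Take any $f\in X_j$, and set $x=p_if$ and $y=p_j/p_i$. Then
\[
x+y=p_i\,(f+p_j/p_i^2),\qquad xy=p_jf.
\]
By (b) and (c), all of $x$, $x+y$ and $xy$ have colour $\kappa_i$.
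\end{proof}

\begin{remark*}
In one variable, Proposition \ref{Moreira with degrees} is sharp up to one colour. Indeed, let $\nu(F)$ be the least total degree of a monomial of $F\in P_\infty$. Then $\nu(xy)\geq2\nu(x+y)$, so the colouring $\lfloor\log_2\nu\rfloor$ separates $x+y$ from $xy$. On the polynomials of $P_d$ in $n$ fixed variables, it uses at most $\lfloor\log_2(nd)\rfloor+1$ colours. The content of Theorem \ref{main} is that the dependence on $n$ can be removed.
\end{remark*}

We close with the problem left open by Theorems \ref{main} and \ref{lower bounds}. By part (i) of the latter, a sublinear upper bound would have to make use of the coefficients.

\begin{question}
What is the order of growth of the least number of colours needed to separate $x+y$ from $xy$ in $P_d$? It lies between $\lfloor\log_2(d+2)\rfloor$ and $2d$.
\end{question}

\end{document}
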